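# Quantum-classical correspondence for the heat distribution of an anharmonic Brownian particle: optimal rate, uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat absorbed by a quantum Brownian particle, defined by two energy measurements, is known to have the correct classical limit for a harmonic potential. We prove this correspondence for anharmonic potentials, including multiple wells, in the Caldeira–Leggett model with a Drude bath. The friction and the size of the anharmonicity are arbitrary, and no Markov approximation is made. The characteristic function and the moments of heat differ from their classical values by $O(\hbar^2)$. The largest difference between the quantum and classical cumulative distributions lies between $c\hbar$ and $C\hbar$, with at most one extra logarithm if the potential has an infinitely flat point. The constants are independent of the relaxation time once it exceeds any fixed positive value. The lower bound comes from the probability that no heat is exchanged.

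## I. Introduction

Fluctuation theorems treat work and heat as random variables [1,2]. In quantum mechanics these variables are usually defined by two projective energy measurements. A basic test of that definition is whether the resulting distribution becomes the classical one as $\hbar\to0$. For work, this has been shown semiclassically in closed anharmonic systems [3].

For heat, Chen, Qiu and Quan [4] carried out the test for a harmonic oscillator in the Caldeira–Leggett model [5], and recovered the heat distribution of the Langevin equation. Their formula relies on the quadratic Hamiltonian, and it is not exact at finite friction (Sec. III C). Exact non-Markovian heat statistics have since been obtained for quadratic Hamiltonians [6–8]. For general potentials, Funo and Quan [9] derived a path integral for the heat measured on the bath and expanded it formally in $\hbar$. Rigorous bounds comparing quantum and classical dynamics exist for Lindblad equations, up to times that grow as a power of $1/\hbar$ [10]. We know of no error bound for the heat distribution of an anharmonic particle coupled to a Hamiltonian bath.

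In this article we prove such a bound, uniformly in the relaxation time, and show that its order is optimal. There are three obstacles. The reduced dynamics is neither Gaussian nor Markovian. Semiclassical errors normally grow with time. Finally, the quantum distribution is discrete, so a sharp comparison requires the characteristic function at arguments of order $1/\hbar$, where its expansion in $\hbar$ fails.

We write the exact dynamics as an average of evolutions in a three-dimensional phase space and show that these inherit the relaxation of the classical process. We then estimate the two measurements with the short-time Schrödinger propagator. The method builds on the quantum-noise Langevin picture [11], Maassen's expansion for potentials that are Fourier transforms of measures [12], the Markovian embedding of exponential memory [13], and the energy method of Hérau and Villani [14].

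Section II defines the model and the heat. Section III states the theorem, derives it from two estimates, and discusses the long-time and large-cutoff limits. Section IV concludes. The appendices prove the two estimates.

## II. The Caldeira–Leggett model and the heat statistics

### A. The model

For a particle of unit mass the Hamiltonian is

$$
\hat H_{\rm tot}=\hat H+\sum_{j=1}^N\Big[\frac{\hat p_j^2}{2m_j}+\frac{m_j\omega_j^2}{2}\Big(\hat q_j-\frac{C_j\hat q}{m_j\omega_j^2}\Big)^2\Big],\qquad \hat H=\frac{\hat p^2}{2}+V(\hat q).
\tag{1}
$$

We consider real potentials

$$
V(q)=\tfrac12\omega_0^2q^2+v(q),\qquad v(q)=\int e^{ikq}\mu(dk),
\tag{2}
$$

where $\omega_0>0$ and $\mu$ is a complex measure with $\int|k|^j|\mu|(dk)<\infty$ for all $j\ge0$. The size of $v$ is unrestricted. This class contains every smooth potential that equals $\omega_0^2q^2/2$ outside a bounded interval, as well as the SQUID potential $\omega_0^2q^2/2-E_J\cos(q-q_x)$. A *flat point* is a point where all derivatives of $V$ vanish. An analytic $V$ has none.

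The spectral density is $J_N(\omega)=\sum_jC_j^2\,\delta(\omega-\omega_j)/(2m_j\omega_j)$. We take any sequence of baths for which the finite measures $J_N(\omega)\,d\omega/\omega$ converge weakly to $J(\omega)\,d\omega/\omega$, where

$$
J(\omega)=\frac{\kappa}{\pi}\,\frac{\omega\,\Omega^2}{\Omega^2+\omega^2}.
\tag{3}
$$

The friction $\kappa>0$ and the cutoff $\Omega>0$ are arbitrary. We write $g=\sqrt{\kappa\Omega}$.

As in Ref. [4], the initial state is a product. The particle is in the state $\rho_S\propto e^{-\beta'\hat H}$, and the uncoupled oscillators are in equilibrium at inverse temperature $\beta$. Appendix A shows that the reduced evolution over a time $\tau$ converges as $N\to\infty$ to a quantum channel $\Phi_\tau$.

### B. The quantum and the classical fluctuating heat

Let $E_l$ and $P_l$ be the eigenvalues and eigenprojections of $\hat H$, and let $p_l={\rm Tr}\,P_l\rho_S$. Following Ref. [4], we measure $\hat H$ at times $0$ and $\tau$. The heat is $Q=E_{l'}-E_l$ with probability $p_l\,{\rm Tr}[P_{l'}\Phi_\tau(P_l)]$. Its characteristic function is

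$$
\chi_\tau(\nu)={\rm Tr}\big[e^{i\nu\hat H}\Phi_\tau(e^{-i\nu\hat H}\rho_S)\big]=(a_\nu,K_\tau f_\nu).
\tag{4}
$$

Here $(a,b)=\int ab\,dz$ with $z=(q,p)$. The Weyl symbol of $e^{i\nu\hat H}$ is $a_\nu$, the Wigner function of $e^{-i\nu\hat H}\rho_S$ is $f_\nu$, and $K_\tau$ is the action of $\Phi_\tau$ on Wigner functions.

The classical version of Eq. (1) gives a generalized Langevin equation with memory kernel $g^2e^{-\Omega t}$. With one auxiliary variable it reads [13]

$$
dq=p\,dt,\qquad dp=[-V'(q)+gr]\,dt,\qquad dr=-(gp+\Omega r)\,dt+\sqrt{2\Omega/\beta}\;dw,
\tag{5}
$$

where $w$ is a Wiener process. The initial point $z_0$ has density $\rho^{\rm cl}\propto e^{-\beta'H}$, with $H=p^2/2+V$. The variable $r_0+gq_0$ is an independent centered Gaussian of variance $1/\beta$. The classical heat is $Q^{\rm cl}=H(z_\tau)-H(z_0)$, and

$$
\chi^{\rm cl}_\tau(\nu)=(a^{\rm cl}_\nu,K^{\rm cl}_\tau f^{\rm cl}_\nu),\qquad a_\nu^{\rm cl}=e^{i\nu H},\qquad f^{\rm cl}_\nu=e^{-i\nu H}\rho^{\rm cl},
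\tag{6}
$$

where $K_\tau^{\rm cl}$ propagates densities of $z$.

The variable $Q$ is discrete, whereas $Q^{\rm cl}$ has no atoms because $(z_0,z_\tau)$ has a density. Their total variation distance is therefore always one. We compare cumulative distributions instead:

$$
\Delta_\tau=\sup_{E\in\mathbb R}\big|\Pr(Q\le E)-\Pr(Q^{\rm cl}\le E)\big|.
\tag{7}
$$

## III. Results for the heat distribution

**Theorem.** Fix $V$ as in Eq. (2) and positive numbers $\kappa,\Omega,\beta,\beta',\tau_0$. There are constants $\hbar_0,c,C>0$ such that the following hold for all $0<\hbar\le\hbar_0$ and all $\tau\ge\tau_0$.

1. For $|\nu|\le c/\hbar$,
$$|\chi_\tau(\nu)-\chi_\tau^{\rm cl}(\nu)|\le C\hbar^2(1+|\nu|).\tag{8}$$
2. If $V$ has no flat point, then
$$c\hbar\le\Delta_\tau\le C\hbar.\tag{9}$$
For every $V$ in the class, $c\hbar\le\Delta_\tau\le C\hbar\ln(1/\hbar)$.
3. For each integer $j\ge1$, $|\mathbb EQ^j-\mathbb E(Q^{\rm cl})^j|\le C\hbar^2$. Here $\hbar_0$ and $C$ may also depend on $j$.

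Below, $c$ and $C$ denote positive constants independent of $\hbar$, $\tau$ and $\nu$, which may change from line to line. We put $\langle x\rangle=(1+|x|^2)^{1/2}$. For integers $m,n$, the weighted Sobolev space $H^m_n$ has the norm $\|f\|_{m,n}=\|\langle x\rangle^nf\|_{H^m}$, and its dual is $H^{-m}_{-n}$.

The proof uses one estimate for the dynamics (Appendix B) and one for the measurements (Appendix C).

**Proposition 1.** Let $n$ be sufficiently large and $m\ge0$. For small $\hbar$ and all $\tau\ge\tau_0$,

$$
\|K^{\rm cl}_\tau f\|_{m,n-1}\le C\|f\|_{-m,n},\qquad \|(K_\tau-K^{\rm cl}_\tau)f\|_{m,n-1}\le C\hbar^2\|f\|_{-m,n}.
\tag{10}
$$

The kernel of $K_\tau^{\rm cl}$ is nonnegative. For each $R$, it is at least some $c_R>0$ on $|z|,|z'|\le R$, uniformly in $\tau\ge\tau_0$.

**Proposition 2.** Let $n$, and then $m$, be sufficiently large. Then

$$
\|a^{\rm cl}_\nu\|_{-m,1-n}+\|f^{\rm cl}_\nu\|_{-m,n}\le C\langle\nu\rangle^{-1/2-\epsilon}\qquad(\nu\in\mathbb R),
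\tag{11}
$$

$$
\|a_\nu-a^{\rm cl}_\nu\|_{-m,1-n}+\|f_\nu-f^{\rm cl}_\nu\|_{-m,n}\le C\hbar^2\langle\nu\rangle^{3/2}\qquad(|\nu|\le c/\hbar).
\tag{12}
$$

One may always take $\epsilon=0$, and one may take $\epsilon>0$ if $V$ has no flat point. Moreover, $f_0=\rho^{\rm cl}+O(\hbar^2)$ in the Schwartz topology. For fixed $E_*$, the Wigner functions $W_l$ of the eigenstates with $E_l\le E_*$ are bounded in $H^{-m}_n$ uniformly in $\hbar$.

### A. The correspondence principle for heat

Subtracting Eq. (6) from Eq. (4) gives

$$
\chi_\tau-\chi_\tau^{\rm cl}=(a_\nu-a^{\rm cl}_\nu,K_\tau f_\nu)+(a^{\rm cl}_\nu,(K_\tau-K^{\rm cl}_\tau)f_\nu)+(a^{\rm cl}_\nu,K^{\rm cl}_\tau(f_\nu-f^{\rm cl}_\nu)).
$$

For $|\nu|\le c/\hbar$, Eqs. (11) and (12) give $\|f_\nu\|_{-m,n}\le C\langle\nu\rangle^{-1/2}$. By Eq. (10), each of the three terms is then at most $C\hbar^2\langle\nu\rangle$. This proves Eq. (8). The same estimates give

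$$
|\chi^{\rm cl}_\tau(\nu)|\le C\langle\nu\rangle^{-1-2\epsilon}.
\tag{13}
$$

For the moments we use

$$
\mathbb EQ^j=\sum_{i=0}^j\binom ji(-1)^{j-i}\,{\rm Tr}\big[\hat H^i\Phi_\tau(\hat H^{j-i}\rho_S)\big].
$$

The first-order term cancels in a symmetrized Moyal product [15]. Hence the Weyl symbol of $\hat H^i$ is $H^i+O(\hbar^2\langle z\rangle^{2i})$, and the Wigner function of $\hat H^i\rho_S$ is $H^i\rho^{\rm cl}+O(\hbar^2)$ in the Schwartz topology. Equation (10) with $n\ge2j+3$ proves part 3. It also bounds the mean energies at both times. Since $V$ is bounded below, $\mathbb E|Q|+\mathbb E|Q^{\rm cl}|\le C$.

Esseen's smoothing inequality, combined with his bound on the concentration function [16], states that for any two probability distributions and any $T>0$,

$$
\Delta_\tau\le C\int_{-T}^{T}\left[\frac{|\chi_\tau(\nu)-\chi^{\rm cl}_\tau(\nu)|}{|\nu|}+\frac{|\chi^{\rm cl}_\tau(\nu)|}{T}\right]d\nu,
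\tag{14}
$$

with an absolute constant $C$. Take $T=c/\hbar$. For $|\nu|\le\hbar^2$, the first integrand is at most $\mathbb E|Q|+\mathbb E|Q^{\rm cl}|$. For $|\nu|>\hbar^2$ we use Eq. (8). The first term therefore contributes $O(\hbar^2\ln(1/\hbar)+\hbar)=O(\hbar)$. By Eq. (13), the second contributes $O(\hbar)$ if $\epsilon>0$ and $O(\hbar\ln(1/\hbar))$ otherwise. This proves the upper bounds in part 2.

### B. The probability of zero heat

The lower bound comes from events in which the two measurements agree:

$$
\Pr(Q=0)=2\pi\hbar\sum_lp_l\,(W_l,K_\tau W_l).
\tag{15}
$$

The initial mean energy is bounded, so we can fix $E_*$ with $\sum_{E_l\le E_*}p_l\ge1/2$ for all small $\hbar$. For these levels consider the Husimi function $\widetilde W_l=e^{\hbar\nabla^2/4}W_l$. It is a probability density with bounded second moments, so at least half its mass lies in a fixed ball $|z|\le R$. Proposition 1 gives $(\widetilde W_l,K_\tau^{\rm cl}\widetilde W_l)\ge c_R/4$.

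Proposition 2 implies $\|\widetilde W_l-W_l\|_{-m-2,n}\le C\hbar$. Applying Eq. (10) with $m+2$ in place of $m$, we get

$$
(W_l,K_\tau W_l)\ge c_R/4-C\hbar .
$$

All terms of Eq. (15) are nonnegative, so $\Pr(Q=0)\ge c\hbar$. The classical cumulative distribution is continuous, and therefore $\Delta_\tau\ge\frac12\Pr(Q=0)$. This completes the proof of the theorem. ∎

The restriction $\tau\ge\tau_0$ is necessary. At fixed $\hbar$, $\Pr(Q=0)\to1$ as $\tau\downarrow0$, so $\liminf_{\tau\downarrow0}\Delta_\tau\ge1/2$.

### C. Long-time limit and the exchange fluctuation theorem

By Eq. (B6), the joint law of $(z_0,z_\tau)$ converges exponentially in total variation to the product of the Gibbs laws at $\beta'$ and $\beta$. The corresponding heat $Q^{\rm th}$ has the characteristic function

$$
\chi^{\rm th}(\nu)=\frac{Z(\beta'+i\nu)Z(\beta-i\nu)}{Z(\beta')Z(\beta)},\qquad Z(s)=\int e^{-sH}dz .
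$$

It obeys the exchange fluctuation theorem [1]. Because our constants do not depend on $\tau$, for $V$ without flat points we obtain

$$
\sup_E|\Pr(Q\le E)-\Pr(Q^{\rm th}\le E)|\le C(\hbar+e^{-c\tau}).
\tag{16}
$$

At nonzero $\hbar$ this thermalization is only approximate, even for $v=0$. In that case Appendix A shows that the bath's quantum noise adds an independent Gaussian vector $Y(\tau)$ to the classical solution. By Eq. (A4) and dominated convergence, the stationary covariance of $(Y_q,Y_p)$ is, to leading order, $\beta^2\hbar^2/12$ times that of $(\dot q,\dot p)$ in classical equilibrium. The variances of $\dot q$ and $\dot p$ are $1/\beta$ and $(\omega_0^2+\kappa\Omega)/\beta$. Subtracting the initial energy gives

$$
\lim_{\tau\to\infty}\big(\mathbb EQ-\mathbb EQ^{\rm cl}\big)=\hbar^2\left[\frac{(\beta-\beta')\omega_0^2}{12}+\frac{\beta\kappa\Omega}{24}\right]+o(\hbar^2),
\tag{17}
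$$

in agreement with the known equilibrium state of the damped oscillator [17]. Thus the order $\hbar^2$ in part 3 cannot be improved.

The friction term in Eq. (17) is absent from the formula of Ref. [4]. At $\beta=\beta'$ it makes the mean heat positive, whereas the exchange fluctuation theorem would make the distribution symmetric. The failure of that theorem beyond weak coupling was noted in Refs. [6,7].

### D. Large-cutoff limit

The usual Langevin equation is recovered by letting $\Omega\to\infty$ after $\hbar\to0$. Equation (5) integrates to

$$
p(t)=p_0-\int_0^tV'(q)\,ds-\kappa\int_0^t\Omega e^{-\Omega(t-s)}q(s)\,ds+\sqrt{2\kappa/\beta}\,w(t)+O(\Omega^{-1/2}),
$$

with the last term understood in root mean square. The memory term tends to $\kappa q(t)$ for $t>0$. By Gronwall's inequality, $z_\tau$ converges in mean square to the solution of

$$
\ddot q+\kappa\dot q+V'(q)=\sqrt{2\kappa/\beta}\,\dot w
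$$

with initial momentum $p_0-\kappa q_0$.

This momentum shift is the initial slip that Ref. [4] removes by hand. It can be cancelled by applying the unitary $e^{i\kappa\hat q^2/2\hbar}$ after the first measurement. That composes $K_\tau$ and $K_\tau^{\rm cl}$ with the same linear shear, so Proposition 1 and the theorem still hold. The iterated limit is then the Langevin heat distribution in the anharmonic potential, with no slip.

The two limits cannot be exchanged. At fixed $\hbar$, the equilibrium kinetic energy of the damped oscillator diverges like $\ln\Omega$ [17].

## IV. Conclusion

The two-point-measurement heat distribution has the correct classical limit for anharmonic and multiwell potentials, at any friction and with the bath treated exactly. The error does not accumulate in time. Moments and the characteristic function converge at order $\hbar^2$. In the absence of flat points, the cumulative distribution converges at exactly order $\hbar$.

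The proof is limited to one degree of freedom, potentials of quadratic growth and the Drude bath. Its constants are not explicit and depend on the cutoff. It concerns the heat measured on the particle, as in Ref. [4]. The energy change of the bath also involves the interaction energy and is not treated here.

## Appendix A: Exact representation of the reduced dynamics

For finite $N$, the total Wigner function obeys the classical Liouville equation of the quadratic part of Eq. (1), with the additional term

$$
\Theta_\hbar f=\frac i\hbar\int\mu(dk)\,e^{ikq}\big[f(p+\hbar k/2)-f(p-\hbar k/2)\big].
\tag{A1}
$$

We set $\Theta_0=v'(q)\partial_p$. For $\hbar>0$, the operator $\Theta_\hbar$ has norm at most $2\|\mu\|/\hbar$ on $L^1$. The $j$th term of the Dyson series in $\Theta_\hbar$ is therefore bounded by $(2\|\mu\|\tau/\hbar)^j/j!$ times the initial $L^1$ norm, uniformly in $N$.

Each term is a superposition of trajectories of the linear system. At times $t_1,\dots,t_j$ the particle receives momentum kicks $\mp\hbar k_i/2$, and the trajectory is weighted by $\pm(i/\hbar)e^{ik_iq(t_i)}\mu(dk_i)$. Eliminating the bath from such a trajectory gives $\dot q=p$ and

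$$
p(t)=p_0-\int_0^t[\omega_0^2+\gamma_N(t-s)]\,q(s)\,ds+I_N(t)+(\text{kicks up to time }t),
\tag{A2}
$$

where $\gamma_N(t)=2\int\omega^{-1}J_N(\omega)\cos\omega t\,d\omega$. The bath's Wigner function is a Gaussian probability density. Hence the impulse $I_N$ is a centered Gaussian process, independent of $z_0$, with

$$
\mathbb EI_N(t)I_N(s)=\int\frac{J_N(\omega)}{\omega}\,\hbar\omega\coth\frac{\beta\hbar\omega}{2}\;{\rm Re}\frac{(e^{i\omega t}-1)(e^{-i\omega s}-1)}{\omega^2}\,d\omega .
\tag{A3}
$$

The factor multiplying $J_N/\omega$ is bounded and continuous. So this covariance converges as $N\to\infty$, and $\gamma_N(t)\to g^2e^{-\Omega|t|}$, both locally uniformly in time. Equation (A2) is a linear Volterra equation, so its Gaussian solutions converge in law. Every Dyson term, and hence the reduced Wigner function, converges weakly.

If the Weyl characteristic functions of a sequence of states converge pointwise to a continuous function, the states converge in trace norm [18]. This defines $\Phi_\tau$ on states with Schwartz Wigner functions, and then on all states by density.

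We now separate the classical part of the noise. Since $0\le x\coth x-1\le x^2/3$,

$$
\hbar\omega\coth\frac{\beta\hbar\omega}{2}=\frac2\beta+\omega^2u(\omega),\qquad 0\le u(\omega)\le\frac{\beta\hbar^2}{6},
\tag{A4}
$$

and $u(\omega)/\hbar^2\to\beta/6$ as $\hbar\to0$. The limiting impulse is thus the classical impulse plus $X(t)-X(0)$, where $X$ is an independent stationary centered Gaussian process with

$$
\mathbb EX(t)X(s)=\int_0^\infty\frac{J(\omega)}{\omega}\,u(\omega)\cos\omega(t-s)\,d\omega .
$$

Its spectral density decays like $\omega^{-3}$, so its paths are continuous. For $x=(q,p,r)$, Eq. (A2) becomes, between kicks,

$$
dx=Ax\,dt+\sqrt{2D}\,e_r\,dw+e_p\,dX,\qquad A=\begin{pmatrix}0&1&0\\-\omega_0^2&0&g\\0&-g&-\Omega\end{pmatrix},\qquad D=\frac\Omega\beta .
$$

The characteristic polynomial of $A$ is $\lambda^3+\Omega\lambda^2+(\omega_0^2+g^2)\lambda+\Omega\omega_0^2$. By the Routh–Hurwitz criterion, $e^{At}$ decays exponentially. The response to $X$ is

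$$
Y(t)=e_pX(t)-e^{At}e_pX(0)+\int_0^tAe^{A(t-s)}e_pX(s)\,ds .
\tag{A5}
$$

Put $y=Y_q$. Subtracting $Y$ from $x$ removes $X$ from the equation and multiplies each kick weight by $e^{ik_iy(t_i)}$. Averaging over $w$ and resumming the series at fixed $X$ gives

$$
K_\tau=\mathcal P\,\mathbb E\big[\mathcal T_{Y(\tau)}\,\mathcal U^y(\tau,0)\big]\,\mathcal I,\qquad K^{\rm cl}_\tau=\mathcal P\,e^{\tau L_0}\,\mathcal I .
\tag{A6}
$$

Here $\mathcal U^y(t,s)$ is the propagator of

$$
\partial_tf=Lf+\Theta_\hbar^{y(t)}f,\qquad Lf=-\nabla\cdot(Axf)+D\partial_r^2f,
\tag{A7}
$$

and $\Theta^y_\hbar$ is the operator (A1) for the potential $v(\cdot+y)$. The other operators are $L_0=L+\Theta_0$ and

$$
\mathcal T_Yf=f(\cdot-Y),\qquad \mathcal Pf=\int f\,dr,\qquad \mathcal If=\sqrt{\beta/2\pi}\;e^{-\beta(r+gq)^2/2}f(q,p).
$$

By Eq. (A4), the variance and the spectral density of $X$ are both at most $C\hbar^2$. Equation (A5) and Young's convolution inequality give two consequences. First, $\mathbb E|Y(t)|^2\le C\hbar^2$ for all $t$. Second, the covariance operator $\Sigma$ of $y$ on $L^2(s,t)$ has norm at most $C\hbar^2$ and trace at most $C\hbar^2(t-s)$. For $\lambda\ge0$ with $\lambda\hbar^2$ small, it follows that

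$$
\mathbb E\exp\Big(\lambda\int_s^ty^2\Big)=\det(1-2\lambda\Sigma)^{-1/2}\le e^{2\lambda\,{\rm Tr}\Sigma}\le e^{C\lambda\hbar^2(t-s)}.
\tag{A8}
$$

## Appendix B: Proof of Proposition 1

### 1. Smoothing, uniformly in $\hbar$

**Lemma 1.** Fix integers $m,m',n$ and $0<\delta<T$. The propagator $\mathcal U^y(t,s)$ is bounded on $H^m_n$ for $0\le t-s\le T$. It is bounded from $H^m_n$ to $H^{m'}_n$ for $\delta\le t-s\le T$. The bounds are uniform in $\hbar\in[0,1]$ and in the continuous path $y$.

*Proof.* It suffices to treat Schwartz data, with $s=0$. The solution stays Schwartz. For $\hbar>0$ this holds because $\Theta=\Theta^y_\hbar$ is a bounded perturbation of the Gaussian semigroup $e^{tL}$ on every $H^m_n$. For $\hbar=0$ it holds because all derivatives of the drift are bounded.

Call an operator *tame* if it is a superposition of maps $f\mapsto b(x)f(x+ae_p)$ in which every $C^j$ norm of $b$ is integrable, uniformly in $\hbar$ and $y$. Tame operators are bounded on $L^2$, and their commutators with derivatives are tame. We use three properties of $\Theta$.

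* It is skew-adjoint, since it is multiplication by an imaginary function after Fourier transformation in $p$.
* It equals $B\partial_p=\partial_pB$, where $Bf=\int\mu(dk)\,ik\,e^{ik(q+y)}\int_{-1/2}^{1/2}f(p+\theta\hbar k)\,d\theta$ is tame. Hence $[\partial_q,\Theta]=B'\partial_p$ with $B'$ tame, and $\Theta$ commutes with $\partial_p$ and $\partial_r$.
* The operator $\langle x\rangle^n\Theta\langle x\rangle^{-n}-\Theta$ is tame. Indeed, $\langle x\rangle^n/\langle x+ae_p\rangle^n-1$ and each of its $x$-derivatives are bounded by $C|a|\langle a\rangle^{|n|}$, which cancels the factor $1/\hbar$ in Eq. (A1).

Also, $\langle x\rangle^nL\langle x\rangle^{-n}-L=b_0+b_1\partial_r$, where $b_0,b_1$ are bounded with all derivatives. For $m\ge0$, the vector $G=(\partial^\alpha(\langle x\rangle^nf))_{|\alpha|\le m}$ therefore satisfies

$$
\partial_tG=(L+\Theta)G+B_0G+B_1\partial_rG,
$$

with matrices $B_0,B_1$ of tame operators. In the $L^2$ norm this yields

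$$
\frac d{dt}\|G\|^2\le C\|G\|^2-D\|\partial_rG\|^2,
\tag{B1}
$$

which proves boundedness on $H^m_n$.

To gain a derivative, define

$$
\sigma_t=\int_0^te^{As}e_re_r^{T}e^{A^Ts}\,ds,\qquad \mathcal N=\|\sigma_t^{1/2}\nabla G\|^2 .
$$

As $s\to0$, the components of $e^{As}e_r$ are asymptotic to $(gs^2/2,\,gs,\,1)$. These three functions are linearly independent. Hence $\sigma_t$ lies between two positive multiples of ${\rm diag}(t^5,t^3,t)$ for $0<t\le T$. In particular,

$$
(\sigma_t)_{qq}\,(\sigma_t^{-1})_{pp}\le Ct^2 .
\tag{B2}
$$

Using $[\nabla,L]=-A^T\nabla$ and $\dot\sigma=A\sigma+\sigma A^T+e_re_r^T$, we obtain

$$
\begin{aligned}
\dot{\mathcal N}\le{}&\|\partial_rG\|^2+C\mathcal N-2D\|\sigma^{1/2}\nabla\partial_rG\|^2+2\|(\sigma\nabla G)_q\|\,\|B'\partial_pG\|\\
&+C\mathcal N^{1/2}\big(\|G\|+\|\partial_rG\|+\|\sigma^{1/2}\nabla\partial_rG\|\big).
\end{aligned}
$$

The Cauchy–Schwarz inequality gives $\|(\sigma\nabla G)_q\|^2\le\sigma_{qq}\mathcal N$ and $\|\partial_pG\|^2\le(\sigma^{-1})_{pp}\mathcal N$. By Eq. (B2), the term containing $B'$ is at most $C\mathcal N$. Young's inequality then gives

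$$
\dot{\mathcal N}\le C(\mathcal N+\|G\|^2+\|\partial_rG\|^2).
\tag{B3}
$$

Add a small multiple of Eq. (B3) to Eq. (B1), so that the terms $\|\partial_rG\|^2$ have a nonpositive sum. Since $\mathcal N(0)=0$, Gronwall's inequality gives $\|\nabla G(t)\|\le Ct^{-5/2}\|G(0)\|$. Iteration proves the lemma for $m\ge0$.

The adjoint equation has the same form with $A\to-A$ and $\Theta\to-\Theta$, up to an additive constant. We have not used the stability of $A$, so the estimates hold for the adjoint too. Duality gives boundedness for $m<0$ and smoothing from $H^m_n$ to $H^0_n$. Composing two half intervals completes the proof. ∎

### 2. Classical relaxation

Let $M>0$ solve $A^TM+MA=-1$, and put $\Psi=1+x^TMx$. Since $v'$ is bounded, the backward generator of Eq. (5) satisfies

$$
L_0^*\Psi^n\le-c_0n\,\Psi^n+C_n\mathbf 1_{|x|\le R_n}\qquad(n\ge1),
\tag{B4}
$$

with $c_0>0$ independent of $n$.

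Equation (5) is a chain $r\to p\to q$. It has a globally Lipschitz drift, constant nonzero couplings along the chain, and nondegenerate noise in the first variable. For such chains, the transition density obeys two-sided Gaussian bounds on every finite time interval [19]. In particular, for each fixed $t>0$ and $R$,

$$
\inf_{|x|,|x'|\le R}p_t(x,x')>0 .
\tag{B5}
$$

Harris's theorem [20] states that a Lyapunov bound and a minorization on sublevel sets imply exponential convergence in weighted total variation. Equations (B4) and (B5) thus give

$$
\|e^{tL_0}f\|_{L^1}\le Ce^{-ct}\int\Psi|f|\qquad\text{if }\int f=0 .
\tag{B6}
$$

The stationary density is $\pi\propto e^{-\beta(H+r^2/2)}$.

By Eq. (B4), a process started in a bounded set lies in a fixed ball with probability at least $1/2$ at every time. Applying Eq. (B5) to the last interval of length $\tau_0$ makes that lower bound uniform in $t\ge\tau_0$. Integration over the initial and final values of $r$ proves the assertion about the kernel in Proposition 1.

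Now fix $n\ge4$ with $c_0n\ge\Omega+1$. For $f_t=e^{tL_0}f$, integration by parts gives

$$
\frac d{dt}\int\Psi^n|f_t|^2\le\int(L_0^*\Psi^n+\Omega\Psi^n)|f_t|^2\le-\int\Psi^n|f_t|^2+C\|f_t\|_{L^2}^2 .
$$

In three dimensions $L^1\subset H^{-2}$, so Lemma 1 gives $\|f_t\|_{L^2}\le C\|f_{t-1}\|_{L^1}$ for $t\ge1$. Also $\int\Psi|f|\le C\|f\|_{0,n}$. Equation (B6) and Gronwall's inequality yield

$$
\|e^{tL_0}f\|_{0,n}\le Ce^{-ct}\|f\|_{0,n}\qquad\text{if }\int f=0 .
\tag{B7}
$$

### 3. Quantum relaxation at fixed noise

On $H^m_n$, translation by $a$ has norm at most $C\langle a\rangle^{|n|}$, and multiplication by $e^{ikq}$ has norm at most $C\langle k\rangle^{|m|}$. Taylor's formula in Eq. (A1) therefore gives

$$
\begin{aligned}
\|(\Theta_\hbar-\Theta_0)f\|_{m-3,n}&\le C\hbar^2\|f\|_{m,n},\\
\|(\Theta^y_\hbar-\Theta_\hbar)f\|_{m-1,n}&\le C|y|\,\|f\|_{m,n},\\
\|(\Theta^y_\hbar-\Theta_\hbar-y\Theta'_\hbar)f\|_{m-1,n}&\le Cy^2\|f\|_{m,n},
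\end{aligned}
\tag{B8}
$$

where $\Theta'_\hbar$ is built from $v'$. All these operators produce functions of zero integral, and $\mathcal U^y$ conserves the integral.

Choose $T$ so that $Ce^{-cT}\le1/4$ in Eq. (B7). Duhamel's formula reads

$$
\mathcal U^y(s+T,s)-e^{TL_0}=\int_s^{s+T}\mathcal U^y(s+T,t)\,(\Theta_\hbar^{y(t)}-\Theta_0)\,e^{(t-s)L_0}\,dt .
$$

One of the two propagators runs for at least $T/2$. By Lemma 1, it restores the three derivatives lost in Eq. (B8). On the zero-integral subspace of $H^0_n$, and for small $\hbar$, we conclude that

$$
\|\mathcal U^y(s+T,s)\|\le\frac14+C\hbar^2+C\int_s^{s+T}|y|\le\frac12\exp\Big(2C\int_s^{s+T}|y|\Big).
$$

Multiply these bounds over consecutive intervals, and use Lemma 1 at both ends. For $\int f=0$ this gives

$$
\|\mathcal U^y(t,s)f\|_{m',n}\le C\Lambda(t,s)\|f\|_{m,n},\qquad \Lambda(t,s)=\exp\Big(-c(t-s)+C\int_s^t|y|\Big),
\tag{B9}
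$$

whenever $m'\le m$ or $t-s\ge\delta$. Since $C|y|\le c/4+C^2y^2/c$, Eq. (A8) shows that for small $\hbar$

$$
\big(\mathbb E\Lambda(t,s)^4\big)^{1/4}\le e^{-c(t-s)/2}.
\tag{B10}
$$

### 4. Average over the quantum noise

In this subsection, operator norms are taken from $H^{m_1}_n$ to $H^{m_2}_n$ for arbitrary fixed $m_1,m_2$. In each product below, at least one propagator runs for a time of at least $\tau_0/3$. That factor supplies the required derivatives, and the others are used only as bounded operators.

Write $f=\pi\int f+(f-\pi\int f)$. Then Eq. (B9) with $\hbar=0$ and $y=0$ shows that $e^{tL_0}$ is bounded on each $H^m_n$ uniformly in $t\ge0$, and smoothing uniformly in $t\ge\delta$.

Let $S_t$ be the quantum propagator with $y=0$. Equations (B8) and (B9) give

$$
\|S_\tau-e^{\tau L_0}\|=\Big\|\int_0^\tau S_{\tau-s}(\Theta_\hbar-\Theta_0)e^{sL_0}ds\Big\|\le C\hbar^2\int_0^\tau e^{-c(\tau-s)}ds\le C\hbar^2 .
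\tag{B11}
$$

The same argument applies with any $\delta>0$ in place of $\tau_0$. Together with Lemma 1, it shows that $S_t$ is also uniformly bounded and uniformly smoothing.

Put $\delta\Theta_s=\Theta_\hbar^{y(s)}-\Theta_\hbar$. Two applications of Duhamel's formula give $\mathcal U^y(\tau,0)=S_\tau+R_1+R_2$, where

$$
\begin{aligned}
R_1={}&\int_0^\tau y(s)\,S_{\tau-s}\Theta'_\hbar S_s\,ds,\\
R_2={}&\int_0^\tau S_{\tau-s}\big(\delta\Theta_s-y(s)\Theta'_\hbar\big)S_s\,ds+\int_0^\tau\!ds\int_0^s\!ds'\;\mathcal U^y(\tau,s)\,\delta\Theta_s\,S_{s-s'}\,\delta\Theta_{s'}\,S_{s'} .
\end{aligned}
$$

Every propagator except the rightmost acts on a function of zero integral. Hence

$$
\begin{aligned}
\|R_1\|&\le C\int_0^\tau e^{-c(\tau-s)}|y(s)|\,ds,\\
\|R_2\|&\le C\int_0^\tau e^{-c(\tau-s)}y(s)^2ds+C\int_0^\tau\!ds\int_0^s\!ds'\,\Lambda(\tau,s)\,e^{-c(s-s')}|y(s)y(s')| .
\end{aligned}
$$

Hölder's inequality, Eq. (B10) and the Gaussian moments of $y$ give $\mathbb E\|R_1\|^2\le C\hbar^2$ and $\mathbb E\|R_2\|^2\le C\hbar^4$, uniformly in $\tau$.

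Finally, with $Y=Y(\tau)$,

$$
\mathcal T_Y\mathcal U^y-S_\tau=[R_1-Y\!\cdot\!\nabla S_\tau]+(\mathcal T_Y-1+Y\!\cdot\!\nabla)S_\tau+(\mathcal T_Y-1)R_1+\mathcal T_YR_2 .
$$

The bracket is linear in $X$, so its mean vanishes. The three remaining translation factors lose at most two derivatives. Their norms are at most $C\langle Y\rangle^n$ times $|Y|^2$, $|Y|$ and $1$, respectively. Each remaining term therefore has mean norm $O(\hbar^2)$. With Eq. (B11), this proves

$$
\big\|\mathbb E[\mathcal T_Y\mathcal U^y(\tau,0)]-e^{\tau L_0}\big\|\le C\hbar^2 .
$$

The maps $\mathcal I:H^{-m}_n(\mathbb R^2)\to H^{-m}_n(\mathbb R^3)$ and $\mathcal P:H^m_n(\mathbb R^3)\to H^m_{n-1}(\mathbb R^2)$ are bounded. For $\mathcal I$ this follows from $\langle x\rangle\le C\langle z\rangle\langle r+gq\rangle$ and duality. For $\mathcal P$ it follows from the Cauchy–Schwarz inequality in $r$. Equation (A6) now gives Eq. (10). ∎

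## Appendix C: Proof of Proposition 2

### 1. The final measurement

Let $b$ be a Schwartz function and $\tilde b(q,\eta)=\int b(q,p)e^{-ip\eta}dp$. We write $\|b\|_*$ for a fixed Schwartz seminorm of sufficiently high order. By complex conjugation, it suffices to treat $a_{-\nu}$ with $\nu>0$. Put $t=\hbar\nu$.

All derivatives of $V$ of order at least two are bounded. For such potentials, Fujiwara's theorem [21] provides $t_0>0$ such that, for $0<t\le t_0$ and $0<\hbar\le1$, the kernel of $e^{-it\hat H/\hbar}$ is

$$
(2\pi i\hbar t)^{-1/2}\,\mathcal A\,e^{iS/\hbar},\qquad \sup|\mathcal A-1|\le Ct^2 .
\tag{C1}
$$

Here $S$ is the action of the unique classical path joining the two points in time $t$. For the endpoints $q\pm d/2$, write $S=d^2/2t-t\varphi(q,d)$. Substituting $d=\hbar\eta$ gives

$$
(a_{-\nu},b)=(2\pi i\nu)^{-1/2}\iint e^{i\eta^2/2\nu}\,e^{-i\nu\varphi(q,\hbar\eta)}\,\mathcal A\,\tilde b(q,\eta)\,dq\,d\eta .
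\tag{C2}
$$

The classical pairing $(a^{\rm cl}_{-\nu},b)$ is the same expression with $\mathcal A=1$ and $\varphi=V(q)$.

It follows at once that $|(a^{\rm cl}_{-\nu},b)|\le C\langle\nu\rangle^{-1/2}\|b\|_*$, using the trivial bound for $\nu\le1$. If $V$ has no flat point, it has finitely many critical points, each of finite order. Van der Corput's lemma near them [22], and one integration by parts elsewhere, give a further factor $\langle\nu\rangle^{-\epsilon}$ with $\epsilon>0$ from the $q$ integral.

To compare the two pairings, parametrize the classical path as $\mathsf q(s)=q+(s-\frac12)d+\zeta(s)$ for $0\le s\le1$. Let $\mathcal G$ be the inverse of $-\partial_s^2$ with Dirichlet conditions. Then

$$
\zeta=t^2\mathcal GV'(\mathsf q),\qquad \varphi=\int_0^1\big[V(\mathsf q)-\tfrac12\zeta V'(\mathsf q)\big]ds .
\tag{C3}
$$

After decreasing $t_0$, the first equation is a contraction, and $\partial_q\mathsf q$ and $\partial_d\mathsf q$ are bounded. Stationarity of the action gives

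$$
\partial_q\varphi=\int_0^1V'(\mathsf q)\,ds,\qquad \partial_d\varphi=\int_0^1(s-\tfrac12)V'(\mathsf q)\,ds .
$$

Thus $\partial_d^2\varphi$ is bounded. By time reversal $\varphi$ is even in $d$, so $|\varphi(q,d)-\varphi(q,0)|\le Cd^2$. Replacing $\mathcal A$ by $1$ and $\varphi(q,\hbar\eta)$ by $\phi(q):=\varphi(q,0)$ therefore changes Eq. (C2) by at most

$$
C\nu^{-1/2}(t^2+\nu\hbar^2)\|b\|_* .
\tag{C4}
$$

It remains to replace $\phi$ by $V$. A direct estimate would lose a factor $\nu$. We avoid this loss by showing that $\phi-V$ and its derivative both contain a factor $V'$.

At $d=0$, put $\bar V''=\int_0^1V''(q+\theta\zeta)\,d\theta$. Equation (C3) becomes

$$
\zeta=t^2V'(q)\,\zeta_1,\qquad \zeta_1=(1-t^2\mathcal G\bar V'')^{-1}\mathcal G1 .
$$

The functions $\bar V''$, $\zeta_1$ and their first $q$-derivatives are bounded. Consequently

$$
\phi-V=t^2V'u_1,\qquad \phi'-V'=t^2V'u_2,
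$$

where

$$
u_1=\int_0^1\zeta_1\Big[\int_0^1V'(q+\theta\zeta)\,d\theta-\tfrac12V'(q+\zeta)\Big]ds,\qquad u_2=\int_0^1\bar V''\zeta_1\,ds .
$$

These satisfy $|u_1|+|u_1'|\le C\langle q\rangle$ and $|u_2|+|u_2'|\le C$. For $\phi_\theta=V+\theta(\phi-V)$ we obtain the identity

$$
\partial_\theta e^{-i\nu\phi_\theta}=\frac{t^2u_1}{1+\theta t^2u_2}\;\partial_qe^{-i\nu\phi_\theta}.
\tag{C5}
$$

For small $t_0$ the denominator is at least $1/2$. Integrate over $\theta\in[0,1]$ and then by parts in $q$. The replacement of $\phi$ by $V$ thus costs at most $C\nu^{-1/2}t^2\|b\|_*$. Together with Eq. (C4),

$$
|(a_\nu-a_\nu^{\rm cl},b)|\le C\hbar^2\langle\nu\rangle^{3/2}\|b\|_*\qquad(|\nu|\le t_0/\hbar).
\tag{C6}
$$

Sobolev embedding gives $\|b\|_*\le C\|b\|_{m,n-1}$ for large $m,n$. This proves the bounds on $a_\nu$ in Eqs. (11) and (12).

### 2. The initial measurement

By the Feynman–Kac formula, the Weyl symbol of $e^{-\beta'\hat H}$ is

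$$
\Gamma_\hbar(q,p)=\mathbb E\exp\Big[-i\sqrt{\beta'}\,p\,\xi-\beta'\int_0^1V\big(q+\hbar\sqrt{\beta'}\,\mathcal B_s\big)ds\Big].
$$

Here $\xi$ is standard normal, and $\mathcal B_s$ is $(s-\frac12)\xi$ plus an independent Brownian bridge. The map $\hbar\mapsto\Gamma_\hbar$ is smooth from $[-1,1]$ into the Schwartz space. Decay in $q$ follows from $V\ge\omega_0^2q^2/2-C$, and decay in $p$ from integration by parts in $\xi$. The map is even, because $(\xi,-\mathcal B_{1-s})$ has the same law as $(\xi,\mathcal B_s)$. Hence $\Gamma_\hbar=e^{-\beta'H}+O(\hbar^2)$, and $f_0=\Gamma_\hbar/\int\Gamma_\hbar=\rho^{\rm cl}+O(\hbar^2)$.

Since $\rho_S$ commutes with $\hat H$,

$$
(f_\nu,b)=\big(a_{-\nu},\tfrac12(f_0\star b+b\star f_0)\big),\qquad (f^{\rm cl}_\nu,b)=(a^{\rm cl}_{-\nu},\rho^{\rm cl}b),
\tag{C7}
$$

where $\star$ is the Moyal product. Suppose the derivatives of $b$ are bounded by multiples of $\langle z\rangle^n$. The composition theorem of the Weyl calculus [15] shows that the symmetrized product is $\rho^{\rm cl}b+O(\hbar^2)$ in the Schwartz topology. Each seminorm is controlled by finitely many derivatives of $b$, and hence by $\|b\|_{m,-n}$ for large $m$. Inserting this in Eq. (C7) and using the preceding subsection proves the bounds on $f_\nu$.

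Finally, let ${\rm Op}$ denote Weyl quantization. For $E_l\le E_*$,

$$
|(W_l,b)|=e^{\beta'E_l}\,\big|{\rm Tr}\big[P_l\,{\rm Op}(\Gamma_\hbar\star b)\big]\big|\le C\|b\|_{m,-n}.
$$

The last step uses the Calderón–Vaillancourt theorem [15], which bounds the operator norm by finitely many derivatives of the symbol, uniformly in $\hbar\le1$. ∎
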